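\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Abelian TQFT gravity at every genus from the orbifold groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sammani and Sebbar recently evaluated the genus-one sum over topologies of $\Z_4^d$ gauge theory in
closed form, and showed that its handlebody part is not a positive mixture of boundary states for
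$d\geq3$. We treat the same problem at every genus $g$, for every bosonic abelian Chern-Simons theory
that has a topological boundary. The handlebody sum is an average over even self-dual codes. The weight
of a code is an explicit product which, at each prime, depends only on its rank. This state is a
nonnegative combination of boundary states if and only if, at each prime, either some code has rank
at most $g+1$ or all codes have the same rank. For $\Z_N^d$ gauge theory the condition reads $d\leq g+1$ or
$N$ square-free. We then write the uniform average over codes as a finite sum over handlebodies with line
defects, with nonnegative weights in product form. Finally, for $\Z_N^d$ gauge theory with arbitrary
$N$, $d$ and $g$, we give the matrix that relates orbits of codes to classes of topologies, and weights
for these classes in the full bulk sum, as finite sums of Hall-Littlewood polynomials.
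\end{abstract}

\section{Introduction}\label{sec:intro}

The topological boundary conditions of an abelian Chern-Simons theory are its even self-dual codes
\cite{KS11,BDS23}. Each code defines a Narain CFT, and gaugings connect these CFTs into an orbifold
groupoid \cite{GK21}. Dymarsky and Shapere showed that the uniform average over this groupoid equals the
Chern-Simons path integral summed over bulk topologies \cite{DS24}, a finite counterpart of the duality of
\cite{MW20,AJCHT21}. Their bulk sum is defined as a limit: one sums over handlebodies of very large
genus and then pinches off the extra handles.

At prime or square-free level the result is fixed by symmetry, and handlebodies suffice at every genus
\cite{ADS23,DHM25,Dym26}. At other levels explicit results are restricted to special cases. For a single $\Z_4$ gauge
theory, the handlebody sum gives the non-free code the relative weight $1/2$ at genus one and $3/4$ at
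genus two \cite{DS24}. The genus-one weights for $\Z_{p^2}^d$ were found in \cite{BDS25}. For odd
exponent, Angelinos introduced the $\lambda$-matrix that converts bulk weights into boundary weights,
expressed it through the overlaps of boundary states, and computed it for $\Z_{p^m}$, $\Z_{p^2}^2$,
$\Z_{p^2}\times\Z_p$ and $\Z_{p^2}^3$ \cite{Ang25}. For general abelian theories, the sum over closed
manifolds was studied in \cite{DS26}, sums over homology groups in \cite{NP25}, and the genus-one
projection onto modular invariants in \cite{MS22}.

Our starting point is the work of Sammani and Sebbar on the $A_3$ Narain family \cite{SS26}, whose bulk is
$\Z_4^d$ gauge theory. At genus one they proved a Siegel-Weil identity for the handlebody sum, obtained
closed weights for the two classes of topologies, and showed that the handlebody state fails to be
positive for $d\geq3$. They left higher genus open. We remove the restrictions on both the genus and the
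bulk theory:
\begin{enumerate}[label=(\roman*)]
\item First, we expand the handlebody sum of any abelian theory with a topological boundary in code
states, at any genus (theorem~\ref{thm:SW}). Twisted theories and the prime two are included. No
classification of codes or of quadratic forms on finite groups is needed.
\item Second, we decide exactly when this state is a nonnegative combination of code states
(theorem~\ref{thm:pos}). The threshold $d\geq3$ of \cite{SS26} is the case $g=1$ of $d\geq g+2$.
\item Third, for the same theories, we write the uniform average as a finite sum over handlebodies with
line defects, with explicit nonnegative weights (proposition~\ref{prop:full}).
\item Fourth, for $\Z_N^d$ gauge theory and all $N,d,g$, we compute the matrix between orbits of codes
and classes of topologies, and the weights of the full sum (theorem~\ref{thm:dict} and
corollary~\ref{cor:weights}).
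\end{enumerate}

Section~\ref{sec:setup} fixes the notation and section~\ref{sec:cells} describes the local structure of
the orbifold groupoid. Section~\ref{sec:hb} treats the handlebodies and section~\ref{sec:full} the full
sum. Section~\ref{sec:disc} lists what remains open. The longer proofs are in
appendices~\ref{app:general} and~\ref{app:dict}.

\section{Abelian bulk theories and their code states}\label{sec:setup}

The lines of the bulk form a finite abelian group $D$ with a nondegenerate quadratic form
$q:D\to\mathbb Q/\Z$ and braiding $b(x,y)=q(x+y)-q(x)-q(y)$. A subgroup $R$ is isotropic if $q|_R=0$. A
\emph{code} is an isotropic subgroup with $C=C^\perp$, and we assume that one exists. Condensing an
isotropic $R$ gives the theory $D_R=R^\perp/R$. Its codes correspond to the codes of $D$ that contain $R$.
For any code $C$, the group $(C\cap R^\perp)+R$ is such a code.

At genus $g\geq1$ the Hilbert space is $\C[D^g]$, with orthonormal basis $e_x$. It carries the Weil
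representation of $\Sp(2g,\Z)$, which is unitary and has finite image; see \cite[section~2]{Mul24}. This
image is generated by the permutations of $D^g$ given by $\GL(g,\Z)$, the phases $e^{2\pi iq(x_k)}$ and
$e^{2\pi ib(x_k,x_l)}$, and the unitary Fourier transform in $x_1$. Let $\Pi_g$ be the average over the
image, that is, the orthogonal projector onto invariant states.

For isotropic $R$ put $v_R=\sum_{x\in R^g}e_x$. This is the state of a handlebody containing a network of
$R$-lines. The map $\C[D_R^g]\to\C[D^g]$ that sends a coset to the sum of its elements intertwines the two
Weil representations. In particular the code states $v_C$ are invariant. We study
\begin{equation}
  \Pi_ge_0\qquad\text{and}\qquad \mathcal E_g=\sum_Cv_C ,
\end{equation}
the normalized handlebody sum and the uniform ensemble. The six-term sum $\mathcal P_d[e_0]$ of
\cite{SS26} is $6\,\Pi_1e_0$. Pairing with conformal blocks turns any identity between states into one
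between partition functions.

The group $D$ is the orthogonal sum of its $p$-parts. Codes, code states and $\Pi_g$ factorize accordingly
\cite[section~3]{DS26}. \emph{From now on $D$ is a $p$-group}, and the general formulas are tensor
products over $p$. The rank $r(G)$ of a finite abelian $p$-group is its number of cyclic factors. We write
\[
  (z;p)_n=\prod_{i=0}^{n-1}(1-zp^i)=\sum_{j=0}^n\qb nj_p\,p^{\binom j2}(-z)^j .
\]
Two codes are related by gauging $C/(C\cap C')$, whose order we denote by $p^{\delta(C,C')}$. Then
\begin{equation}\label{eq:gram}
  \langle v_{C'},v_C\rangle=|D|^{g/2}\,p^{-g\,\delta(C,C')},\qquad \langle v_{C'},\Pi_ge_0\rangle=1 .
\end{equation}

\begin{lemma}\label{lem:span}
The code states span the invariant subspace of $\C[D^g]$.
\end{lemma}

This is a form of the theorem of Nebe, Rains and Sloane \cite{NRS06}. Appendix~\ref{app:span} gives a
short proof in our setting.

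\section{The orbifold groupoid and its cells}\label{sec:cells}

By lemma~\ref{lem:span} and~\eqref{eq:gram}, we need numbers $\alpha(C)$ such that
$\sum_C\alpha(C)p^{-g\delta(C,C')}=1$ for every $C'$. In Leinster's terminology this is a weighting of the
set of codes \cite{Lei13}. We construct it by covering the groupoid with groupoids of $\Z_p^j$ gauge
theories. These play the role of the dual polar subgraphs in \cite{CCHO}.

\subsection{Cells}

A \emph{cell} is an isotropic subgroup $K$ such that $p\,q$ vanishes on $K^\perp$. Then $p\,b$ also
vanishes on $K^\perp$, so $pK^\perp\subset K$. Thus $D_K$ is a nondegenerate quadratic space over $\F_p$.
It has a code, so it is split. We write its dimension as $2j(K)$.

To each code $C$ we attach the $\F_p$-space and quadratic form
\begin{equation}
  W_C=\{y\in D:\ py\in C\}/C,\qquad \bar q(y+C)=p\,q(y)\in\tfrac1p\Z/\Z\simeq\F_p .
\end{equation}
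The form is well defined because $q(py)=0$ and $b(py,C)=0$. It may be degenerate. Since $D/C$ is dual to
$C$, we have $\dim W_C=r(C)$. A subspace is totally singular if $\bar q$ vanishes on it.

\begin{lemma}\label{lem:cells}
Fix a code $C'$.
\begin{enumerate}[label=(\alph*)]
\item For each code $C$, the map $K\mapsto K^\perp/C$ is a bijection from the cells contained in $C$ to the
totally singular subspaces of $W_C$, and $j(K)=\dim K^\perp/C$.
\item Every subgroup $K$ with $(C\cap C')+pC\subset K\subset C$ is a cell.
\item Let $K$ be a cell, $j=j(K)$ and $p^{\delta_K}=[K:K\cap C']$. Then
\[
  \sum_{C\supset K}X^{\delta(C,C')}=X^{\delta_K}(-X;p)_j .
\]
Exactly $p^{\binom j2}$ of the codes $C\supset K$ satisfy $C\cap C'\subset K$. They have
$\delta(C,C')=\delta_K+j$, and we call them the \emph{far} codes of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions and $K^{\perp\perp}=K$. In (b), $K\supset pC$ gives
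$K^\perp/C\subset W_C$, and $K\supset C\cap C'$ gives $K^\perp\subset C+C'$. Each class in $K^\perp/C$
therefore has a representative in $C'$, where $q$ vanishes.

For (c), let $C''=(C'\cap K^\perp)+K$. If $C\supset K$, then $C\cap C''=(C\cap C')+K$. Hence
$\delta(C,C')=\delta_K+\delta(C,C'')$, and $C\cap C'\subset K$ exactly when $\delta(C,C'')=j$. In the split
space $D_K$, a code at distance $i$ from $C''/K$ is specified by a subspace of codimension $i$ in $C''/K$
and an alternating $i\times i$ matrix. There are $\qb ji_pp^{\binom i2}$ choices.
\end{proof}

\subsection{Two invariants of the bulk}

Any quadratic space over $\F_p$, also for $p=2$, is an orthogonal sum of a space with zero form, $w$
hyperbolic planes, and an anisotropic space of dimension $a\leq2$. All its maximal totally singular
subspaces have the same dimension $s$, and its total dimension is $s+a+w$. If $\ell$ is a singular line,
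then $\ell^\perp/\ell$ has invariants $s-1$ and $a$. Indeed, $\ell$ is either orthogonal to the whole space
or contained in a hyperbolic plane.

\begin{lemma}\label{lem:inv}
The invariants $s$ and $a$ of $W_C$ do not depend on $C$, and $s+a$ equals the smallest rank $r_0$ of a
code. Thus $W_C$ has $w(C)=r(C)-r_0$ hyperbolic planes.
\end{lemma}

\begin{proof}
A cell $K$ with $j(K)=1$ lies in two codes, which we call adjacent. For either of them the line
$\ell=K^\perp/C$ satisfies $\ell^\perp/\ell=\{y:py\in K\}/K^\perp$. This quadratic space depends only on
$K$, so adjacent codes have the same $s$ and $a$. By lemma~\ref{lem:cells}(b), any $C\neq C'$ is the far
code of such a cell, and so is adjacent to a code closer to $C'$. Hence $s$ and $a$ are constant.

Now take $C$ at maximal distance from $C'$. It is the far code of each of its cells with $j=1$. So every
singular line of $W_C$ lies in $W_C\cap(C+C')/C$, which is totally singular. This forces $w(C)=0$, and
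therefore $r_0=s+a$.
\end{proof}

The integers $s=s(D)$ and $r_0=r_0(D)$ can thus be read off from any one code. For $\Z_N^d$ gauge theory,
$D=\Z_N^d\oplus\Z_N^d$ and $q(x,x')=x\cdot x'/N$. The code $\Z_N^d\oplus0$ has $\bar q=0$, so $s=r_0=d$.

\section{The handlebody contribution}\label{sec:hb}

\subsection{A Siegel-Weil formula for every abelian theory}

\begin{theorem}\label{thm:SW}
For every $g\geq1$,
\begin{equation}\label{eq:SW}
  \Pi_ge_0=\frac{|D|^{-g/2}}{\prod_{i=0}^{s-1}(1+p^{i-g})}\;
  \sum_C\;\prod_{i=r_0}^{r(C)-1}\big(1-p^{\,i-g-1}\big)\,v_C .
\end{equation}
\end{theorem}

\begin{proof}
For $X>0$ define
\begin{equation}\label{eq:alpha}
  c_j(X)=\frac{(-X)^jp^{j(j-1)}}{(-X;p)_j},\qquad
  \alpha(C)=\sum_{\text{cells }K\subset C}c_{j(K)}(X).
\end{equation}
Fix $C'$ and put $k(C)=r\big(C/(C\cap C')\big)$. By lemma~\ref{lem:cells}(b), $C$ is a far code of exactly
$\qb{k(C)}j_p$ cells with $j(K)=j$. We sum over each cell with lemma~\ref{lem:cells}(c), and then share its
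contribution equally among its far codes:
\begin{align*}
  \sum_C\alpha(C)X^{\delta(C,C')}
  &=\sum_K(-1)^{j(K)}p^{j(K)(j(K)-1)}X^{\delta_K+j(K)}\\
  &=\sum_CX^{\delta(C,C')}\sum_j\qb{k(C)}j_p(-1)^jp^{\binom j2}
  =\sum_CX^{\delta(C,C')}(1;p)_{k(C)}=1 .
\end{align*}
In the last step only $C=C'$ contributes. At $X=p^{-g}$, the states $|D|^{-g/2}\sum_C\alpha(C)v_C$ and
$\Pi_ge_0$ therefore have the same overlap with every code state. They are equal by lemma~\ref{lem:span}.

By lemma~\ref{lem:cells}(a), $\alpha(C)$ is a sum over the totally singular subspaces of $W_C$. We evaluate
it in appendix~\ref{app:sum}, with the result
\begin{equation}\label{eq:alpha-closed}
  \alpha(C)=\frac{(p^{\,s+a-1}X;p)_{w(C)}}{(-X;p)_s}.
\end{equation}
Lemma~\ref{lem:inv} turns this into~\eqref{eq:SW}.
\end{proof}

For one $\Z_4$ gauge theory the non-free code has relative weight $1-2^{-g}$, which gives the values $1/2$
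and $3/4$ of \cite{DS24}. When $r_0=g+1$, only codes of minimal rank survive. The fact that the handlebodies
give exactly the free theories at $d=2$, $g=1$ \cite{SS26} is one instance of this.

The theorem also evaluates the bulk sum of \cite{DS24} before its limit is taken. Contracting a handle with
$e_0$ sends $v_C$ to $v_C$. The average over Heegaard splittings of genus $G\geq g$, multiplied by
$|D|^{G/2}$, is therefore $\sum_C\alpha(C)v_C$ with $X=p^{-G}$ in~\eqref{eq:alpha-closed}. It tends to
$\mathcal E_g$ as $G\to\infty$.

\subsection{When the handlebodies form an ensemble}

Code states can be linearly dependent. A negative weight in~\eqref{eq:SW} therefore does not by itself
exclude another expansion with nonnegative weights. The next theorem shows that no such expansion exists.

\begin{theorem}\label{thm:pos}
The state $\Pi_ge_0$ is a nonnegative combination of code states if and only if $r_0\leq g+1$ or all codes
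have the same rank. For a group $D$ of arbitrary order, it is such a combination if and only if this
condition holds for every $p$-part.
\end{theorem}

The proof is in appendix~\ref{app:pos}. When the condition fails, the handlebody sum assigns a negative
average to $p^{r(C)}-p^{r_0}$, although this observable is nonnegative on every code.

For $\Z_{p^m}^d$ gauge theory, a code of rank greater than $d$ exists exactly when $m\geq2$. This gives:

\begin{corollary}
In $\Z_N^d$ gauge theory, the genus-$g$ handlebody state is a nonnegative combination of code states if and
only if $d\leq g+1$ or $N$ is square-free.
\end{corollary}

\section{The full sum at every genus}\label{sec:full}

We now express the uniform ensemble in bulk terms. We first use handlebodies with line defects, for a
general theory. We then use the classes of topologies of \cite{DS24}, for $\Z_N^d$ gauge theory.

\subsection{Handlebodies with line defects}

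\begin{proposition}\label{prop:full}
For every $g\geq1$,
\begin{equation}\label{eq:full}
  \mathcal E_g=|D|^{g/2}\sum_{R\ \mathrm{isotropic}}
  \frac{(p^{-g-1};p)_{r_0(D_R)}\;(-p^{-g};p)_{s(D_R)}}{|R|^{2g+1}}\;\Pi_gv_R .
\end{equation}
The coefficient of $R$ is positive if $r_0(D_R)\leq g+1$ and zero otherwise.
\end{proposition}

\begin{proof}
Apply theorem~\ref{thm:SW} to $D_R$, lift the result to $D$, and use $|D_R|=|D|/|R|^2$. The term $R$ on the
right of~\eqref{eq:full} becomes
\[
  \sum_{C\supset R}|R|^{-g-1}\,(p^{-g-1};p)_{r(C/R)}\;v_C .
\]
Choose $g+1$ independent uniform characters of $C$. They are all trivial on $R$ with probability
$|R|^{-g-1}$. Given this, they generate the dual of $C/R$ with probability $(p^{-g-1};p)_{r(C/R)}$. The
coefficient of $v_C$ above is thus the probability that their common kernel is $R$. These probabilities add
up to one.
\end{proof}

The sum over $R$ is analogous to the expansion of a Siegel series over integral overlattices \cite{CY20}.

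\subsection{Weights of topologies in $\Z_N^d$ gauge theory}\label{sec:ZN}

Let $N=p^m$ and $t=1/p$. After a Fourier transform in the second summand of $D=\Z_N^d\oplus\Z_N^d$, a state
is a function $\widehat\Psi(\phi)$ of a flat gauge field $\phi:\Z_N^{2g}\to\Z_N^d$. The modular group
permutes the $\phi$ \cite{BDS25,DS26}. A three-manifold prepares a multiple of the state $|L\rangle$ with
wave function
\begin{equation}
  \phi\longmapsto N^{-dg/2}\,\mathbf 1[\phi(L)=0].
\end{equation}
Here $L\subset\Z_N^{2g}$ is the Lagrangian subgroup of boundary cycles that vanish in the bulk homology
modulo $N$ \cite{DS24,Ang25}.

Let $\mathcal T_n$ be the set of partitions with at most $n$ parts, each at most $m/2$. Up to isometry, a
code has the form $\bigoplus_i\langle p^{\mu_i}u_i,\,p^{m-\mu_i}u_i'\rangle$ in a hyperbolic basis
$u_i,u_i'$, for a unique $\mu\in\mathcal T_d$. Up to the modular group, $L$ has the same form in a
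symplectic basis, for a unique $\lambda\in\mathcal T_g$. These are the Cartan decompositions of the split
$p$-adic similitude groups $\mathrm{GO}(2d)$ and $\mathrm{GSp}(2g)$. Put
\[
  V_\mu=\sum_{C\text{ of type }\mu}v_C,\qquad \Omega_\lambda=\sum_{L\text{ of type }\lambda}|L\rangle .
\]
The handlebodies form $\Omega_\emptyset$. For $N=4$ and $g=1$, $\Omega_{(1)}$ is the torsion topology.

We use the skew Hall-Littlewood polynomials $P_{\lambda/\kappa}$ and $Q_{\lambda/\kappa}$ with parameter $t$
\cite[chapter~III]{Mac95}. They vanish unless $\kappa\subset\lambda$, they are nonnegative at positive
arguments, and they equal $\delta_{\lambda\kappa}$ on an empty list of arguments. Write
$n(\lambda)=\sum_i(i-1)\lambda_i$, and let $z(\lambda)$ be the number of parts equal to $m/2$.

\begin{theorem}\label{thm:dict}
If $k=d-g\geq1$, then for every $\mu\in\mathcal T_d$,
\begin{equation}\label{eq:dict1}
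  V_\mu=N^{\binom d2}\sum_{\lambda,\kappa\in\mathcal T_g}t^{\,n(\mu)-n(\lambda)-|\lambda|}\,
  \frac{(-1;t)_{k+z(\kappa)}}{(-1;t)_{z(\mu)}}\,
  P_{\mu/\kappa}(1,t,\dots,t^{k-1})\,Q_{\lambda/\kappa}(t,\dots,t^{k-1})\;\Omega_\lambda .
\end{equation}
If $l=g-d\geq0$, then for every $\lambda\in\mathcal T_g$,
\begin{equation}\label{eq:dict2}
  \Omega_\lambda=N^{\binom{g+1}2-dg}\sum_{\mu,\kappa\in\mathcal T_d}t^{\,n(\lambda)+|\lambda|-n(\mu)}\,
  \frac{(-t;t)_{l+z(\kappa)}}{(-t;t)_{z(\lambda)}}\,
  P_{\lambda/\kappa}(t,\dots,t^{l})\,Q_{\mu/\kappa}(1,t,\dots,t^{l})\;V_\mu .
\end{equation}
In each case the states on the right are linearly independent.
\end{theorem}

Up to the sizes of the orbits, \eqref{eq:dict2} is the $\lambda$-matrix of \cite{Ang25},
and~\eqref{eq:dict1} converts in the opposite direction. In the next statement, $P^-_{\kappa/\lambda}$ is
$P_{\kappa/\lambda}$ with every power sum replaced by its negative.

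\begin{corollary}\label{cor:weights}
We have $\mathcal E_g=\sum_{\lambda\in\mathcal T_g}\beta_\lambda\Omega_\lambda$ with the following weights.
For $d>g$, $\beta_\lambda$ is the coefficient of $\Omega_\lambda$ in~\eqref{eq:dict1} summed over
$\mu\in\mathcal T_d$, and it is positive. For $d\leq g$,
\begin{equation}\label{eq:beta}
  \beta_\lambda=N^{dg-\binom{g+1}2}\,\frac{(-t;t)_{z(\lambda)}}{t^{\,n(\lambda)+|\lambda|}}
  \sum_{\kappa\in\mathcal T_d}\frac{t^{\,n(\kappa)+(l+1)|\kappa|}}{(-t;t)_{l+z(\kappa)}}\,
  P^-_{\kappa/\lambda}(t,\dots,t^l).
\end{equation}
In particular, for $d=g$ all topologies have the same weight:
\begin{equation}\label{eq:equal}
  \sum_Cv_C=N^{\binom g2}\sum_L|L\rangle .
\end{equation}
\end{corollary}

Both statements are proved in appendix~\ref{app:dict}. The weights are unique for $d\geq g$. For $d<g$ the
$\Omega_\lambda$ can be linearly dependent, and~\eqref{eq:beta} is a solution supported on $\mathcal T_d$.

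\subsection{The $A_3$ family}

For $N=p^2$ all types are columns $(1^a)$, and we label them by $a$. The skew polynomials reduce to
elementary and complete symmetric polynomials:
\[
  P_{1^a/1^j}=\mathsf e_{a-j},\qquad Q_{1^a/1^j}=\frac{(t;t)_a}{(t;t)_j}\,\mathsf e_{a-j},\qquad
  P^-_{1^a/1^j}=(-1)^{a-j}\,\mathsf h_{a-j}.
\]
For $d>g$ the weights become
\begin{equation}\label{eq:p2}
  \beta_a=\frac{N^{\binom d2}}{t^{\binom{a+1}2}}\sum_{j=0}^a\sum_{r=j}^{j+k}t^{\binom r2}\,
  \frac{(-1;t)_{k+j}\,(t;t)_a}{(-1;t)_r\,(t;t)_j}\;
  \mathsf e_{r-j}(1,\dots,t^{k-1})\,\mathsf e_{a-j}(t,\dots,t^{k-1}).
\end{equation}
For $a\leq d\leq g$, the sum~\eqref{eq:beta} alternates and has decreasing terms, because
$\mathsf h_{i+1}\leq\mathsf h_1\mathsf h_i$ and $\mathsf h_1(t,\dots,t^l)<1$. Hence at level $p^2$ we have
$\beta_a>0$ for all $d$, $g$ and $a\leq\min(d,g)$.

The $A_3$ family has $N=4$. At $g=1$ and $d=1,2,3,4$, equations~\eqref{eq:equal} and~\eqref{eq:p2} give
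\[
  (\beta_0,\beta_1)=(1,1),\quad(12,16),\quad(352,544),\quad(31104,51712).
\]
These are the values $(a_d,2^db_d)$ of \cite{SS26}. For $d=g=2$, let $V_F$, $V_M$ and $V_T$ be the sums over
the free, mixed and torsion codes. Equation~\eqref{eq:dict2} reads
\[
  \Omega_0=\tfrac14V_F+\tfrac18V_M,\qquad \Omega_1=\tfrac18V_M+\tfrac3{16}V_T,\qquad \Omega_2=\tfrac1{16}V_T .
\]
Therefore
\[
  V_F=4\Omega_0-4\Omega_1+12\Omega_2,\qquad V_M=8\Omega_1-24\Omega_2,\qquad V_T=16\Omega_2 .
\]
This answers, at genus two, the question of \cite{SS26} about the bulk configurations that produce each
orbit separately. The expansions are unique, so the free and the mixed orbits each require a negative
weight.

\section{Discussion}\label{sec:disc}

The main conclusions are the following:
\begin{itemize}
\item \textbf{The role of the rank:} At each prime, the relative weight of a boundary theory in the
handlebody sum depends only on the number of cyclic factors of its symmetry group $D/C$. This holds even
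when no invertible bulk symmetry relates two codes of the same rank.
\item \textbf{The role of the genus:} When codes of different ranks exist, the handlebody state is a positive
mixture exactly from genus $r_0-1$ on. The correction that makes the ensemble uniform is given at every
genus by~\eqref{eq:full}.
\end{itemize}
Two questions are not settled here:
\begin{itemize}
\item \textbf{Signs for $d<g$:} For $m\geq3$ we have not proved that the particular
solution~\eqref{eq:beta} is nonnegative. The expansion~\eqref{eq:full} is nonnegative in all cases.
\item \textbf{Scalar partition functions:} Theorem~\ref{thm:pos} concerns states, as does its genus-one
predecessor. Pairing with a given set of conformal blocks may lose the information that detects the
negativity.
\end{itemize}

\appendix

\section{Proofs for sections~\ref{sec:setup} and~\ref{sec:hb}}\label{app:general}

\subsection{Proof of lemma~\ref{lem:span}}\label{app:span}

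Let $\Psi=\sum_x\Psi(x)e_x$ be invariant. Invariance under the phases confines $\Psi$ to tuples that generate
an isotropic subgroup. An element of $\mathrm{SL}(2,\Z)$ that is diagonal modulo the level multiplies $x_1$
by a unit, up to an overall scalar \cite[section~3]{MS22}, and every unit occurs. The scalar is one because
$v_C$ is fixed. So $\Psi$ is invariant under $\GL(g,\Z_{|D|})$. This group is transitive on the $g$-tuples
that generate a given subgroup. By M\"obius inversion, $\Psi$ is a combination of the $v_R$.

Suppose that $\Psi\neq0$ is orthogonal to all code states. Choose $R$ maximal with
$\langle v_R,\Psi\rangle\neq0$. It is not a code. Passing to $D_R$ by the adjoint of the lifting map, we may
assume that $D\neq0$, $\Psi(0)=1$, and $\langle v_R,\Psi\rangle=0$ for all isotropic $R\neq0$. Applied to
cyclic $R$, these equations give $\Psi=-1/(p^g-1)$ on tuples that generate an isotropic group of order $p$,
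and $\Psi=0$ on tuples that generate a larger cyclic group. Fourier invariance in $x_1$ then gives
\[
  |D|^{1/2}=\sum_{y\in D}\Psi(y,0,\dots,0)\leq1,
\]
a contradiction. \qed

\subsection{Proof of equation~\eqref{eq:alpha-closed}}\label{app:sum}

We use the $q$-Chu-Vandermonde sum \cite[section~1.5]{GR04} in the form
\begin{equation}\label{eq:CV}
  \sum_{j=0}^w\qb wj_p\,p^{\binom j2}\,\frac{(-X)^j}{(-X;p)_j}\prod_{i=0}^{j-1}(u+p^i)
  =\frac{(uX;p)_w}{(-X;p)_w}.
\end{equation}
For a quadratic space $W$, let $n_j$ be the number of its totally singular $j$-spaces, and put
$F_W(X)=\sum_jn_jc_j(X)$. Suppose first that $W$ has no summand with zero form, so that $s=w$. The standard
count \cite[section~9.4]{BCN89} is
\[
  n_j=\qb wj_p\prod_{i=0}^{j-1}(p^{\,w+a-1-i}+1).
\]
Then~\eqref{eq:CV} with $u=p^{w+a-1}$ gives $F_W(X)=(p^{s+a-1}X;p)_w/(-X;p)_s$.

Adding an orthogonal line with zero form raises $s$ by one and replaces $n_j$ by $p^jn_j+n_{j-1}$. Since
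\[
  p^jc_j(X)+c_{j+1}(X)=\frac{c_j(pX)}{1+X},
\]
it replaces $F_W(X)$ by $F_W(pX)/(1+X)$. The right side of~\eqref{eq:alpha-closed} changes in the same way,
and the claim follows by induction. \qed

\subsection{Proof of theorem~\ref{thm:pos}}\label{app:pos}

If all ranks are equal, the weights in~\eqref{eq:SW} are positive. If $r_0\leq g+1$, each product
in~\eqref{eq:SW} either has only positive factors or contains the zero factor $i=g+1$. This proves
sufficiency.

Assume now that $r_0\geq g+2$ and that some code $C'$ has $w(C')>0$. The vector
\[
  \xi=\sum_{y\in D,\ py=0}e_{(y,0,\dots,0)}-p^{r_0}e_0
\]
satisfies $\langle\xi,v_C\rangle=p^{r_0}(p^{w(C)}-1)\geq0$ for every $C$. We show that
$\langle\xi,\Pi_ge_0\rangle<0$. Put
\[
  \mathcal M(X)=\sum_C(p^{r_0-1}X;p)_{w(C)} .
\]
We have the identity
\[
  (u;p)_w\,(p^w-1)=(u^{-1}-1)\big[(u;p)_w-(pu;p)_w\big].
\]
Taking $u=p^{r_0-1-g}>1$ and using~\eqref{eq:SW}, we see that $\langle\xi,\Pi_ge_0\rangle$ is a negative
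multiple of $\mathcal M(X)-\mathcal M(pX)$ at $X=p^{-g}$. It remains to show that this difference is positive.

\paragraph{A positive formula for $\mathcal M$.}
Let $h_k$ be the number of codes with $k(C)=r\big(C/(C\cap C')\big)=k$. By lemma~\ref{lem:cells}(a,b),
$k(C)\leq s$. A cell lies in $(-1;p)_j$ codes, so $\sum_C\alpha(C)=\sum_K(-1;p)_{j(K)}\,c_{j(K)}(X)$. Share
each term among the far codes of $K$, as in the proof of theorem~\ref{thm:SW}, and apply~\eqref{eq:CV} with
$u=1$. The code $C$ receives $(X;p)_{k(C)}/(-X;p)_{k(C)}$. Hence
\[
  \mathcal M(X)=\sum_{k=0}^sh_kB^s_k(X),\qquad B_k^s(X)=(X;p)_k\,(-p^kX;p)_{s-k}.
\]
Cancelling common factors gives
\[
  B^s_k(X)-B^s_k(pX)=X\big[(p^k-1)B^{s-1}_{k-1}(pX)-(p^s-p^k)B^{s-1}_k(pX)\big],
\]
and so
\begin{equation}\label{eq:diff}
  \mathcal M(X)-\mathcal M(pX)=X\sum_{k=0}^{s-1}\big[(p^{k+1}-1)h_{k+1}-(p^s-p^k)h_k\big]B_k^{s-1}(pX).
\end{equation}
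At $X=p^{-g}$ every $B_k^{s-1}(pX)$ is nonnegative, and $B_0^{s-1}(pX)$ is positive.

\paragraph{The brackets are nonnegative.}
Let $k(C)=k<s$. The groups $(C+C')/C$ and $(C+C')/C'$ are dual under $b$, so both have rank $k$. Hence
$U=W_C\cap(C+C')/C$ is totally singular of dimension $k$. A maximal totally singular space containing $U$ has
$(p^s-p^k)/(p-1)$ lines $\ell\not\subset U$. For each of them let $K$ be the corresponding cell, and let
$C^+$ be the other code containing $K$.

Since $K^\perp\not\subset C+C'$, the far code of $K$ is $C^+$. Therefore $C^++C'=K^\perp+C'$. This group
contains $C+C'$ with index $p$, so $k(C^+)\leq k+1$. It also contains $K_1^\perp$, where $K_1\subset K$ is the
cell of $U+\ell$, and $K_1^\perp/C^+$ has rank $k+1$. Thus $k(C^+)=k+1$.

The pair $(C^+,K)$ determines $(C,\ell)$. For given $C^+$, the cell $K$ is one of the $(p^{k+1}-1)/(p-1)$
subgroups of index $p$ that contain $C^+\cap C'$. Counting pairs gives
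\[
  (p^s-p^k)h_k\leq(p^{k+1}-1)h_{k+1}.
\]
For $k=0$ the inequality is strict. Indeed $h_0=1$, while $W_{C'}$ has more than $(p^s-1)/(p-1)$ singular
lines because $w(C')>0$, and these give distinct codes with $k=1$. So~\eqref{eq:diff} is positive.

For $D$ of arbitrary order, a tensor product of nonnegative expansions is nonnegative. If the condition fails
at one prime, tensor $\xi$ with $e_0$ at the other primes, where
$\langle e_0,\Pi_ge_0\rangle=\|\Pi_ge_0\|^2>0$. \qed

\section{Proofs of theorem~\ref{thm:dict} and corollary~\ref{cor:weights}}\label{app:dict}

We encode both kinds of orbit sums by their Satake transforms. Lemma~\ref{lem:eichler} below is a finite
version of the Eichler commutation relation for theta series; see \cite{Ral82}. Lemma~\ref{lem:HL} is a
Hall-Littlewood counterpart of the branching and connection formulas of \cite{Rai05}. We prove both in the
form needed here.

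\subsection{Generating polynomials}

For $i\in\{0,1,\dots,\infty\}$, with $t^\infty=0$, and for a symmetric polynomial $F(x_1,\dots,x_n)$, put
\[
  \Delta_i=\prod_r\frac{1-t^ix_r}{1-x_r}\prod_{r<r'}\frac{1-tx_rx_{r'}}{1-x_rx_{r'}},\qquad
  [F]_i=\sum_{\epsilon\in\{\pm1\}^n}(F\Delta_i)(x_1^{\epsilon_1},\dots,x_n^{\epsilon_n})
  \prod_rx_r^{m(1-\epsilon_r)/2}.
\]
For $\lambda\in\mathcal T_n$ define $\bP^{(i)}_\lambda=[P_\lambda]_i/(-t^i;t)_{z(\lambda)}$. Each $[F]_i$ is
\emph{reciprocal}: it is unchanged if we invert one variable $x_r$ and multiply by $x_r^m$.

For a subgroup $J\subset\Z_N^n$, define $\ell_r(J)$ by $p^{\ell_r(J)}=|J\cap\Z_N^r|/|J\cap\Z_N^{r-1}|$, using
the coordinate flag. Put $x^J=\prod_r(t^{r-1}x_r)^{\ell_r(J)}$. Let $J_C\subset\Z_N^d$ and $J_L\subset\Z_N^g$
be the projections of $C$ and $L$ to the first half of the coordinates.

Macdonald's formula \cite{Mac71,Cas80} states that, in a split reductive $p$-adic group, the double coset of a
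dominant coweight $\nu$ has Satake transform
\[
  \frac{p^{\langle\nu,\rho\rangle}}{W_\nu(t)}\sum_{\sigma\in W}\sigma\Big(x^\nu\prod_{\gamma>0}
  \frac{1-tx^{-\gamma}}{1-x^{-\gamma}}\Big).
\]
Here $\gamma$ runs over the positive coroots, $\rho$ is half the sum of the positive roots, and $W_\nu(t)$ is
the Poincar\'e polynomial of the stabilizer of $\nu$ in the Weyl group $W$. These transforms are linearly
independent. For $\GL(n)$, $\mathrm{GSO}(2d)$ and $\mathrm{GSp}(2g)$ the formula reads
\begin{gather}
  \sum_{J\simeq\bigoplus_r\Z_{p^{\nu_r}}}x^J=t^{n(\nu)}P_\nu(x)\qquad(\nu_1\leq m),\label{eq:satGL}\\
  \sum_{C\text{ of type }\mu}x^{J_C}=t^{n(\mu)}\,\bP^{(0)}_\mu(x),\qquad
  \sum_{L\text{ of type }\lambda}\frac{x^{J_L}}{|J_L|}=t^{n(\lambda)+|\lambda|}\,\bP^{(1)}_\lambda(x).
  \label{eq:sat}
\end{gather}
In~\eqref{eq:sat}, the Iwasawa coordinates are $m/2-\ell_r$ and the coweights have entries $m/2-\mu_r$ or
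$m/2-\lambda_r$. The vector $\rho$ has entries $r-1$ or $r$, and the variables have been inverted. The zero
entries of the coweight give the factor $(-t^i;t)_z$ in the definition of $\bP^{(i)}$. In the orthogonal case
we sum over all sign changes. For $z=0$ this accounts for the two $\mathrm{SO}$-orbits of type $\mu$, and for
$z>0$ it is compensated by the factor $2$ in $(-1;t)_z$.

\begin{lemma}\label{lem:eichler}
Given numbers $\alpha_\mu$ and $\beta_\lambda$, put
\[
  f=\sum_{\mu\in\mathcal T_d}\alpha_\mu t^{n(\mu)}\bP_\mu^{(0)},\qquad
  \tilde f=N^{\binom{g+1}2-dg}\sum_{\lambda\in\mathcal T_g}\beta_\lambda t^{n(\lambda)+|\lambda|}\bP_\lambda^{(1)},
\]
in $d$ and $g$ variables respectively. Then $\sum_\mu\alpha_\mu V_\mu=\sum_\lambda\beta_\lambda\Omega_\lambda$
if and only if
\begin{equation}\label{eq:match}
  f(x,1,p,\dots,p^{d-g-1})=\tilde f(x)\quad(d\geq g),\qquad
  f(x)=\tilde f(x,t,\dots,t^{g-d})\quad(d\leq g).
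\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:satGL}, a symmetric polynomial $F$ of degree at most $m$ in each of $n$ variables has a unique
expression $\sum_J\theta_F(J)x^J$, where $\theta_F(J)$ depends only on the isomorphism type of $J$. For
$I\subset\Z_N^n$ put
\[
  \Phi_F(I)=\sum_{J\supset I}\theta_F(J)\,|J|^{-g}.
\]
By M\"obius inversion, $\Phi_F$ determines $F$. If $I\subset\Z_N^{n-1}$, grouping the $J$ according to
$J\cap\Z_N^{n-1}$ gives
\begin{equation}\label{eq:reduce}
  \Phi_F(I)=\Phi_{F'}(I),\qquad F'=F|_{x_n=p^{\,n-1-g}} .
\end{equation}

\emph{Restricting the states.} We evaluate wave functions at $\phi=(A,0)$, where $A$ is a $d\times g$ matrix.
The fibres of $C\to J_C$ have $N^d/|J_C|$ elements, so
$\widehat v_C(A,0)=N^{dg/2}|J_C|^{-g}\,\mathbf 1[\im A\subset J_C]$. By~\eqref{eq:sat}, the sum over codes
restricts to $N^{dg/2}\Phi_f(\im A)$.

The state $|L\rangle$ restricts to $N^{-dg/2}\,\mathbf 1[J_L\subset\ker A]$. So the sum over topologies
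restricts to
\[
  N^{dg/2-\binom{g+1}2}\sum_{J\subset\ker A}|J|\,\theta_{\tilde f}(J).
\]
If the annihilator $J^\perp\subset\Z_N^g$ has type $\nu$, then $J$ has type $\nu^c=(m-\nu_g,\dots,m-\nu_1)$.
The coefficients of $P_\nu$ and $P_{\nu^c}$ in $\tilde f$ agree, because $\tilde f$ is reciprocal and
$P_{\nu^c}(x)=P_\nu(x^{-1})\prod_rx_r^m$. Moreover,
\[
  n(\nu^c)+|\nu^c|=m\tbinom{g+1}2+n(\nu)-g|\nu| .
\]
Hence $|J|\,\theta_{\tilde f}(J)=N^{\binom{g+1}2}\theta_{\tilde f}(J^\perp)|J^\perp|^{-g}$, and the
restriction equals $N^{dg/2}\Phi_{\tilde f}(\im A^{\mathsf T})$.

Both restrictions depend only on the Smith form of $A$. For diagonal $A$, the images of $A$ and
$A^{\mathsf T}$ are the same subgroup of $\Z_N^{\min(d,g)}$, and every type occurs. By~\eqref{eq:reduce}, the
restrictions agree exactly when~\eqref{eq:match} holds. In particular, the restrictions of the $V_\mu$ are
independent for $d\leq g$, and those of the $\Omega_\lambda$ are independent for $d\geq g$.

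\emph{From restrictions to states.} For $L$ in normal form, $|L\rangle$ is proportional to the sum of the $e_x$
with $p^{\lambda_r}x_r=0$ for all $r$. So every $|L\rangle$ is invariant under the isometries of $D$.
Lemma~\ref{lem:span}, averaged over these isometries, puts $\Omega_\lambda$ in the span of the $V_\mu$.
Restriction is injective on this span for $d\leq g$, which settles that case. For $d=g$, counting dimensions
shows that the two spans coincide.

For $d>g$, start at genus $d$, where $V_\mu$ is a combination of the $|L\rangle$, and contract $d-g$ handles
with $e_0$. This sends $V_\mu$ to $V_\mu$. Let $L_0$ be the Lagrangian of $e_0$ on the contracted handles.
Since $\Z_N^d$ is an injective $\Z_N$-module, the contraction sends $|L\rangle$ to a multiple of $|L'\rangle$,
where $L'=(L+L_0)\cap\Z_N^{2g}$ is again Lagrangian. Averaging over the modular group puts $V_\mu$ in the span
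of the $\Omega_\lambda$ at genus $g$, where restriction is injective.
\end{proof}

\subsection{Two Hall-Littlewood identities}

\begin{lemma}\label{lem:HL}
Let $x=(x_1,\dots,x_n)$. For $\kappa\in\mathcal T_n$ and $i\leq j\leq\infty$,
\begin{equation}\label{eq:connect}
  \bP^{(j)}_\kappa(x)=\sum_{\lambda\in\mathcal T_n}Q_{\lambda/\kappa}(t^i,\dots,t^{j-1})\,\bP^{(i)}_\lambda(x).
\end{equation}
For $i\in\{0,1\}$, $i\leq j<\infty$ and $\lambda\in\mathcal T_{n+j-i}$,
\begin{equation}\label{eq:branch}
  \bP^{(i)}_\lambda(x,t^i,\dots,t^{j-1})=\sum_{\kappa\in\mathcal T_n}
  \frac{(-t^i;t)_{j-i+z(\kappa)}}{(-t^i;t)_{z(\lambda)}}\,P_{\lambda/\kappa}(t^i,\dots,t^{j-1})\,\bP^{(j)}_\kappa(x).
\end{equation}
\end{lemma}

\begin{proof}
We use the following facts from \cite[chapter~III]{Mac95}. For $\nu\in\Z_{\geq0}^n$, let $R_\nu$ be the sum
over permutations of $x^\nu\prod_{r<r'}(x_r-tx_{r'})/(x_r-x_{r'})$. For a partition, $R_\nu$ is $P_\nu$ times
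the product of the $t$-factorials of its multiplicities. Adjacent entries satisfy
$R_{\dots,c,c+1,\dots}=tR_{\dots,c+1,c,\dots}$. The Pieri rule is
\begin{equation}\label{eq:pieri}
  P_\kappa\prod_r(1-t^jx_r)=\sum_\nu\psi_\nu P_\nu,\qquad
  \psi_\nu=(-t^j)^{|\nu|-|\kappa|}\prod_{r\geq1}\qb{\nu'_r-\nu'_{r+1}}{\nu'_r-\kappa'_r}_t ,
\end{equation}
where $\nu/\kappa$ is a vertical strip and primes denote conjugate partitions. Applying $[\,\cdot\,]_\infty$
to the left side gives $[P_\kappa]_j$. We claim that
\begin{equation}\label{eq:claim}
  \bP_\kappa^{(j)}=\sum_{\lambda\in\mathcal T_n}\psi_\lambda\,\bP^{(\infty)}_\lambda .
\end{equation}

Up to the factor $\prod_rx_r^{m/2}$, the polynomial $[R_\nu]_\infty$ is a sum over signed permutations. In the
summand, the product of the two-variable factors is invariant under $x_1\to1/x_1$. The remaining dependence on
$x_1$ is $x_1^{\nu_1-m/2}/(1-x_1)$, which symmetrizes to $(x_1^{\nu_1-m/2}-x_1^{m/2+1-\nu_1})/(1-x_1)$. So
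$[R_\nu]_\infty$ changes sign under $\nu_1\to m+1-\nu_1$. For odd $m$, the terms of~\eqref{eq:pieri} outside
$\mathcal T_n$ have $\nu_1=(m+1)/2$. They drop out, which proves~\eqref{eq:claim}.

For even $m$, suppose that $\nu$ has $y$ parts equal to $m/2+1$. Lower them by one to get
$\lambda\in\mathcal T_n$. Repeated use of the sign change and the exchange rule gives
\[
  [P_\nu]_\infty=(-1)^yt^{\binom y2}\qb{z(\lambda)}y_t[P_\lambda]_\infty .
\]
From~\eqref{eq:pieri} we also have $\psi_\nu\qb{z(\lambda)}y_t=(-t^j)^y\qb{z(\kappa)}y_t\psi_\lambda$. The sum
over $y$ therefore multiplies $\psi_\lambda$ by $(-t^j;t)_{z(\kappa)}$. This proves~\eqref{eq:claim}.

The $P_\nu$ with $\nu_1>m/2$ span an ideal. By~\eqref{eq:claim}, the matrix expressing $\bP^{(j)}$ in terms of
$\bP^{(\infty)}$ is multiplication by $\prod_r(1-t^jx_r)$ modulo this ideal, and it is invertible. The matrix
expressing $\bP^{(j)}$ in terms of $\bP^{(i)}$ is thus multiplication by $\prod_r(1-t^jx_r)/(1-t^ix_r)$. This
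is the Cauchy kernel at $(t^i,\dots,t^{j-1})$, and the skew Cauchy identity gives~\eqref{eq:connect}.

For~\eqref{eq:branch}, substitute $t^i,\dots,t^{j-1}$ in the sum over signs. Suppose that $t^r$ is the first
inverted value with $r\geq1$. Then the term contains the factor $1-t\cdot t^{r-1}t^{-r}=0$. For $i=r=1$ this
is the one-variable factor. So these values are never inverted, while the value $1$, present for $i=0$,
contributes twice. The factors that contain a given variable $x_r$ and no other variable telescope to
$(1-t^jx_r)/(1-x_r)$. The constant factors telescope to $\prod_{r=1}^{j-1}(1+t^r)$. Hence
\[
  [F]_i(x,t^i,\dots,t^{j-1})=(-t^i;t)_{j-i}\,\big[F(x,t^i,\dots,t^{j-1})\big]_j .
\]
Now take $F=P_\lambda$ and use $P_\lambda(x,x')=\sum_\kappa P_{\lambda/\kappa}(x')P_\kappa(x)$.
\end{proof}

\subsection{Conclusion of the proofs}

For~\eqref{eq:dict1}, take $f=t^{n(\mu)}\bP_\mu^{(0)}$. Since $f$ is reciprocal,
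\[
  f(x,1,p,\dots,p^{k-1})=N^{\binom k2}f(x,1,t,\dots,t^{k-1}).
\]
Apply~\eqref{eq:branch} with $(i,j)=(0,k)$, then~\eqref{eq:connect} with $(i,j)=(1,k)$, and read off
$\beta_\lambda$ from lemma~\ref{lem:eichler}. The power of $N$ is $\binom k2+dg-\binom{g+1}2=\binom d2$.

For~\eqref{eq:dict2}, apply~\eqref{eq:branch} to $\bP^{(1)}_\lambda$ with $(i,j)=(1,l+1)$, and
then~\eqref{eq:connect} with $(i,j)=(0,l+1)$. Linear independence was shown in the proof of
lemma~\ref{lem:eichler}. This proves theorem~\ref{thm:dict}.

For $d>g$, corollary~\ref{cor:weights} follows by summing~\eqref{eq:dict1} over $\mu$. All terms are
nonnegative, and the term $\mu=\kappa=\lambda$ is positive.

For $d\leq g$ we use $Q_\kappa(t^i,t^{i+1},\dots)=t^{n(\kappa)+i|\kappa|}$. Two applications
of~\eqref{eq:connect} with $j=\infty$ show that the polynomial of $\mathcal E_g$ is
\[
  f=\sum_{\mu\in\mathcal T_d}t^{n(\mu)}\bP^{(0)}_\mu=\bP^{(\infty)}_\emptyset
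  =\sum_{\kappa\in\mathcal T_d}t^{n(\kappa)+(l+1)|\kappa|}\,\bP^{(l+1)}_\kappa .
\]
Form $\tilde f$ from the weights~\eqref{eq:beta}, and evaluate $\tilde f(x,t,\dots,t^l)$
by~\eqref{eq:branch}. The branching rule gives $\sum_\lambda P^-_{\kappa/\lambda}P_{\lambda/\nu}=\delta_{\kappa\nu}$,
since the power sums of the two arguments cancel. The result is therefore $f(x)$, and
lemma~\ref{lem:eichler} applies. For $l=0$ only $\kappa=\lambda$ contributes to~\eqref{eq:beta}, which
gives~\eqref{eq:equal}. \qed

\end{document}
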